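\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title{Real tight contact structures of types $A$ and $B$ on all lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K33; Secondary 57M60}

\begin{abstract}
We classify, up to equivariant isotopy, the real tight contact structures on every lens space for the real structures of types $A$ and $B$. In type $A$ we give a complete set of integer invariants and determine their range. There are $p-1$ structures on $L(p,1)$ for $p$ odd, $p^2/4$ for $p$ even, and one on $L(p,p-1)$. In general a single tight structure can have exponentially many real forms. In type $B$ there is at most one structure, and its existence is decided by the continued fraction of $p/q$. The main step is a classification of real tight solid tori for the hyperelliptic involution.
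\end{abstract}

\maketitle

\section{Introduction}

An orientation preserving involution $c$ of an oriented 3-manifold is called a real structure, and its fixed set is called the real part. A positive cooriented contact structure is $c$-real if it has a contact form with $c^*\alpha=-\alpha$. The model examples are the links of surface singularities defined over $\R$. We keep $c$ fixed and count real tight structures up to equivariant isotopy.

\"Ozt\"urk and Salepci \cite{os} began this classification with the 3-ball. Onaran and \"Ozt\"urk \cite{oo} took up lens spaces. They studied the numbers $l_A(p,q)$ and $l_B(p,q)$ of real tight structures for the real structures of types $A$ and $B$ in the list of Hodgson and Rubinstein \cite{hr}. They gave the estimates
$$l_A(p,p-1)\geq 1,\qquad p-1\leq l_A(p,1)\leq C_{p-2}+1,$$
where $C_m$ is the Catalan number, and they left $l_B(p,1)$ undecided for odd $p$. Cengiz and \"Ozt\"urk \cite{co} showed that every tight structure on $L(p,q)$ can be made $A$-real. Here we compute $l_A(p,q)$ and $l_B(p,q)$ for all $p$ and $q$.

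Write $p/q=[a_1,\dots,a_k]=a_1-1/(a_2-\cdots)$ with all $a_j\geq2$. Let $u_0,u_1$ be a basis of $\Z^2$ and put $u_{j+1}=a_ju_j-u_{j-1}$. Then $L(p,q)=V_0\cup(T^2\times I)\cup V_1$, where $T^2=\R^2/\Z^2$ and the solid tori have meridians $u_0$ and $u_{k+1}=pu_1-qu_0$. The real structure of type $A$ is induced by $z\mapsto-z$ on $T^2$. That of type $B$ is induced by $z\mapsto z+u_0/2$, and it fixes the core of $V_0$.

Start at $v_0=u_1-u_0$ and add $u_1$ exactly $a_1-2$ times, then $u_2$ exactly $a_2-2$ times, and so on. This gives a path $v_0,\dots,v_n$ in the Farey graph, whose $i$th edge joins $v_{i-1}$ to $v_i$. The edges with a given increment form a \emph{block}. By Giroux \cite{gi} and Honda \cite{ho}, a tight structure $\xi$ on $L(p,q)$ is described by signs $s_1,\dots,s_n$ on the edges, up to permutations within blocks.

Call a block \emph{mixed} for $\xi$ if it carries both signs. Join the indices $i-1$ and $i+1$ whenever the edges $i$ and $i+1$ lie in the same mixed block. This partitions $\{0,\dots,n\}$ into \emph{strings}. A string $C$ is \emph{inner} if it contains neither $0$ nor $n$. For an inner string let $M_C$ be the maximum of $\#\{i\in C: s_i\neq s_{i+1}\}$ over the sign sequences that describe $\xi$.

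\begin{theorem}\label{A}
Let $\xi$ be a tight structure on $L(p,q)$. The $A$-real tight structures isotopic to $\xi$ are classified up to equivariant isotopy by integers $t_C$, one for each inner string $C$. These take the values $-M_C,-M_C+2,\dots,M_C$ independently of each other. Hence
$$l_A(p,q)=\sum_{\xi}\ \prod_{C\ \mathrm{inner}}(M_C+1).$$
\end{theorem}

\begin{coro}\label{cor}
(a) $l_A(p,p-1)=1$.\\
(b) $l_A(p,1)=p-1$ for $p$ odd and $l_A(p,1)=p^2/4$ for $p$ even.\\
(c) Each universally tight structure on $L(p,q)$ has exactly one $A$-real form.\\
(d) If $p/q=[3,\dots,3]$ has $k$ terms, then $l_A(p,q)=2\cdot3^{k-1}$, and there is a tight structure with $2^{k-1}$ different $A$-real forms.
\end{coro}

Type $B$ is one of three translations of order two, and we treat them together.

\begin{theorem}\label{B}
Let $c$ be induced by $z\mapsto z+u/2$, where $u\in\Z^2\setminus2\Z^2$. There is at most one $c$-real tight structure on $L(p,q)$. It exists if and only if all $a_j$ are even and, for some $i\in\{0,1\}$, we have $u\equiv u_i \pmod 2$ and $a_j=2$ for all $j\equiv i\pmod 2$. In particular $l_B(p,q)=1$ if $a_1,a_3,\dots$ are even and $a_2=a_4=\dots=2$, and $l_B(p,q)=0$ otherwise.
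\end{theorem}

So $l_B(p,1)=0$ for odd $p$. By \cite{hr}, the two theorems cover every real structure with nonempty real part on $L(p,q)$ when $q\equiv\pm1$ or $q^2\not\equiv1\pmod p$. The remaining lens spaces also have real structures that exchange $V_0$ and $V_1$, and we do not treat those.

Our results correct some statements in the arXiv version of \cite{oo}. Hyperelliptic real basic slices do exist (Proposition~\ref{basic}), and so do real double slices for the translations (Proposition~\ref{double}). As a consequence, $B$-real tight structures are not confined to $q=\pm1$; for instance $l_B(7,2)=1$. Also, with $c$ fixed, $l_A(4,1)=4$ exceeds the Catalan bound by one. From \cite{oo} we use only the neighbourhood theorem for invariant Legendrian knots.

The twisting of $\xi$ along the real part yields at most two integers, whereas Theorem~\ref{A} involves arbitrarily many. The main work is therefore to prove that the $t_C$ are invariants. We do this in Section~\ref{class} by Honda's state traversal \cite{ho2} on a meridional disk. Recursions on the outermost dividing arcs of such a disk were used, without symmetry, by Li and Zhang \cite{lz}. Our real basic slices are the counterpart of the stabilizations at a real point of Collari and Lisca \cite{cl}.

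\section{Preliminaries}

\subsection{Real convex surfaces}
Gray's theorem, Giroux's flexibility theorem and the neighbourhood theorem for invariant Legendrian knots hold equivariantly; see \cite{os} and \cite[Section~2.1]{oo}. On a convex boundary we therefore fix only the dividing set $\Gamma$ and the signs of the regions, and we classify relative to the boundary. If a surface $S$ is disjoint from $cS$, ordinary convex surface theory applies near $S$. Every operation on $S$ is tacitly repeated on $cS$.

On a solid torus, $z\mapsto-z$ induces the real structure called $c_1$ in \cite{oo}, and the translations induce $c_2,c_3,c_4$. A \emph{torus} will be an invariant convex torus that is equivariantly isotopic to a standard concentric one. Inside a solid torus, we use the same letter for a torus and for the solid torus it bounds. The region between two disjoint tori is a \emph{layer}; it is equivariantly a product \cite{kt}. We use coordinates in which $\Gamma$ is straight, and we denote slopes by primitive vectors. A torus is \emph{minimal} if $\#\Gamma=2$.

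The involution exchanges the positive and negative regions of a torus. So for $c_1$ the dividing set contains the four real points, and for the translation by $u/2$ a minimal torus has slope $\not\equiv u\pmod2$.

We cut along convex meridional disks and vertical annuli $S$ with straight Legendrian boundary and $S\cap cS=\emptyset$. For $c_1$ these exist in every slope, and for a translation the annuli exist in slopes $\not\equiv u$. An outermost dividing arc $b$ of $S$ gives a bypass, unless $S$ is a disk with one dividing arc. Attaching it together with its image produces a new torus whose dividing set meets $\partial S$ in two fewer points.

\subsection{Tight solid tori}
Let $V$ be a tight solid torus with meridian $\mu$ and boundary slope $w_0$. The slopes of nested tori in $V$ move monotonically from $w_0$ towards $\mu$ without reaching it. Let $w_{i+1}$ be the Farey neighbour of $w_i$ closest to $\mu$ in the open interval from $w_i$ to $\mu$, all vectors being taken on one side of $\R\mu$. We call $(w_i)$ the \emph{greedy sequence}. Blocks are defined as before, by equal increments. Since Farey edges do not cross, we have:

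\begin{itemize}
\item[(F)] A slope reached from $w_0$ by at most $i$ monotone Farey steps is not beyond $w_i$. The greedy sequence of a slope that is not beyond $w_i$ passes through $w_i$.
\end{itemize}

For a torus with $2m$ dividing curves of slope $w$ put $P=m|\det(w,\mu)|$. The numbers $|\det(w_i,\mu)|$ decrease strictly until they reach $1$, at an index $n$, and are constant afterwards. In particular the edges $n$ and $n+1$ lie in different blocks. We use the following results of \cite{ho} (see also \cite{gi}).

\begin{itemize}
\item[(H1)] Gluing basic slices of arbitrary signs along $w_0,\dots,w_i$ gives a tight layer. Along $w_0,\dots,w_n$, and with a tight solid torus with $P=1$ added, it gives a tight solid torus. Along $v_0,\dots,v_n$, with such solid tori at both ends, it gives a tight lens space. In each case the isotopy class determines, and is determined by, the number of positive signs in each block.
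\item[(H2)] In a minimally twisting $T^2\times I$ between minimal tori of equal slope, a convex vertical annulus that meets each dividing curve once has two spanning dividing arcs. Their holonomy does not depend on the annulus \cite[Section~4.4]{ho}.
\item[(H3)] A bypass attached to a minimal torus of slope $w$ along a straight line of slope $r$ yields a basic slice. The new slope is the neighbour of $w$ closest to $r$ in $(w,r]$. The sign of the slice is determined by the dividing curve that contains the midpoint of the attaching arc, and the two curves give opposite signs.
\end{itemize}

We often use \emph{normal coordinates}, in which $w_0=(0,-1)$, $w_1=(1,0)$, and slopes increase inwards from $-\infty$. If $n\geq1$, the meridian then has slope $\theta\in(0,1)$. A minimal outer torus has $\Gamma=\{x\in\frac12\Z\}$. For $z\in\Gamma$ let $a_z$ be a straight attaching arc centred at $z$, with slope in $(0,1)$. By (H3), attaching along $a_z$ gives slope $0$.

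\begin{lemma}\label{arcs}
Attach bypasses to a torus from the inside along disjoint arcs.

(a) Suppose the arcs are straight, the old slope is $w$, and the result has $2m$ essential curves of slope $w'$. If some annulus of $T^2\setminus\Gamma$ is crossed by only $j$ arcs, then $m|\det(w,w')|\leq j$.

(b) Two parallel arcs have the same effect as one of them.

(c) The arcs $a_z$ and $a_{z+(1/2,0)}$ together give a minimal torus of slope $1/2$. The arcs $a_z$ and $a_{z+(1/2,1/2)}$ together give a contractible dividing curve.
\end{lemma}

\begin{proof}
The bypass move replaces three vertical strands by a cap below the left half of the arc, a cup above its right half, and a strand along the whole arc from upper left to lower right. Two new strands follow each half of the arc. So the core of the annulus in (a) meets the new dividing set at most $2j$ times. Stacking two copies of the move gives the same move, so the second bypass in (b) is trivial.

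For (c), turn the first two arcs until they have slope $2/3$. They then lie on one closed line, which meets $\Gamma$ six times. After one attachment the line meets the dividing set four times, which is minimal for slope $0$. By (H3) the second attachment gives slope $1/2$. For the other pair, the cup of $a_z$ and the cap of $a_{z+(1/2,1/2)}$ face each other across one annulus and close up.
\end{proof}

\subsection{The real tight ball}
The next lemma is due to \"Ozt\"urk and Salepci \cite{os}. The preprint \cite{to} states instead that the isotopy classes form a $\Z$-torsor. As everything below depends on the lemma, we include a proof.

\begin{lemma}\label{ball}
Let $c$ be the rotation of the ball by $\pi$. Two real tight structures with the same convex boundary are equivariantly isotopic relative to the boundary.
\end{lemma}

\begin{proof}
We may take $\Gamma$ to be a great circle through the poles, and the perpendicular great circle $\gamma$ through the poles to be Legendrian. The real arc $e$ splits the flat disk $\Delta$ bounded by $\gamma$ into halves $E$ and $cE$. At the poles $\Delta$ is tangent to $\xi$. Along each half of $\gamma$ the twisting of $\xi$ relative to $\Delta$ is $-1/2$. By Bennequin's inequality for $\partial E$, the twisting $t$ along $e$ is at most $-1/2$.

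So we can put $\Delta$ equivariantly in standard form along $\gamma$ and $e$, and make $E$ convex. Then $\Delta$ is convex with dividing set $\Gamma_E\cup c\Gamma_E$. The set $\Gamma_E$ has one endpoint on $\gamma$ and $2|t|$ endpoints on $e$. An arc with both ends on $e$ would give a closed dividing curve on $\Delta$. Hence $t=-1/2$ and $\Gamma_E$ is a single arc.

The two structures thus have the same twisting along $e$, and can be made equal near $e$. By flexibility applied to $E$ they can be made equal near $\Delta$. The two half-balls are exchanged by $c$, and we apply Eliashberg's uniqueness theorem \cite{el} to one of them.
\end{proof}

\section{Real tight solid tori}

Until Section~\ref{other} the real structure is $c_1$. All layers lie in tight solid tori or lens spaces, so they are minimally twisting.

\subsection{$c_1$-real basic slices}

\begin{lemma}\label{triv}
(a) A real tight solid torus with $P=1$ is determined by its boundary.\\
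(b) A real tight layer between minimal tori of equal slope is isotopic to the $I$-invariant one.
\end{lemma}

\begin{proof}
(a) A meridional disk $D$ has one dividing arc, and $D\cup cD$ cuts the solid torus into two invariant balls. Apply Lemma~\ref{ball}.

(b) Take an annulus $S$ as in (H2). Since $c$ reverses the direction of $\partial S$, the holonomies of $S$ and $cS$ are opposite. They are also equal, so they vanish. Thus $S\cup cS$ cuts the layer, just as it cuts the $I$-invariant one, into two invariant solid tori with $P=1$. Apply (a).
\end{proof}

On $T^2\times\R$ consider $\alpha=\cos t\,dy-\sin t\,dx$ and $c(z,t)=(-z,t)$, so that $c^*\alpha=-\alpha$. For a primitive vector $w$ with argument $t_w$, a sign $e$ and a small $\delta>0$, put
$$\chi_w(z)=\cos(2\pi\det(w,z)),\qquad T^e_w=\{t=t_w+\delta e\chi_w(z)\}.$$
This is an invariant minimal torus of slope $w$, divided by $\{\chi_w=\pm1\}$. Changing $e$, or changing the sign of $\alpha$, exchanges the signs of its regions. We say that a minimal torus of slope $w$ has \emph{decoration} $d=se$ if its regions are signed like those of $T^e_w$ in $\ker(s\alpha)$.

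The part of $\ker(s\alpha)$ between $T^{e_0}_{w_0}$ and $T^{e_1}_{w_1}$ is a real basic slice, and its sign is $s$. We call these models \emph{toric}. Collapsing the circles of direction $\mu$ at $t=t_\mu$ gives toric real solid tori, and collapsing at two ends gives toric real lens spaces.

A layer between minimal tori contains four real arcs $\{z\}\times I$, $z\in\frac12\Z^2/\Z^2$. Along such an arc $\xi$ meets the tangent plane of $T^2$ in a line, which is transverse to $\Gamma$ at both ends. At each end, turn this line to the perpendicular of $\Gamma$ without passing the direction of $\Gamma$. Let $\tau(z)$ be the total angle through which the line rotates. It is additive, and invariant under equivariant isotopy relative to the boundary. For the toric slice with sign $s$ and decorations $d_0,d_1$,
\begin{equation}\label{tau}
\tau(z)=t_{w_1}-t_{w_0}+\frac\pi2\,s\,\bigl(d_1\chi_{w_1}(z)-d_0\chi_{w_0}(z)\bigr).
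\end{equation}
On the real points $\chi_w$ depends only on $w$ modulo $2$, and the three functions that arise are linearly independent.

For a real point $z$ the arc $a_z$ is invariant. Let $B_z$ be the layer obtained by attaching bypasses along its two parallel push-offs, which $c$ exchanges. By Lemma~\ref{arcs}(b) it is a real basic slice.

\begin{prop}\label{basic}
For each sign and each pair of decorations there is exactly one real basic slice. The four slices with a given outer decoration are the $B_z$.
\end{prop}

\begin{proof}
In a real basic slice take a vertical annulus of slope $1/2$, with outer boundary $\{y=x/2+1/8\}$. It meets the outer dividing set four times and the inner one twice, so it has an outermost arc on the outer side. The centre of the attaching arc is at distance $1/8$ from a real point $z$. So this arc and its image are the push-offs of $a_z$. Thus the slice contains $B_z$, and the rest is $I$-invariant by Lemma~\ref{triv}(b).

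This leaves at most four slices with a given outer decoration. The toric models give four, distinguished by $(s,d_1)$.
\end{proof}

\subsection{Stripping off $c_1$-real tight solid tori}

\begin{lemma}\label{strip}
(a) Let $Y$ be a real tight solid torus with minimal boundary. Or let $Y$ be a layer with minimal outer boundary, whose inner boundary has slope beyond $w_1$ and any number of dividing curves. Then $Y$ contains a minimal torus of slope $w_1$.

(b) A real tight solid torus with at least four dividing curves of slope $w$ contains a minimal torus whose slope is $w$ or a neighbour of $w$.
\end{lemma}

\begin{proof}
(a) A solid torus with $P=1$ is toric by Lemma~\ref{triv}, and the claim is clear. Otherwise use normal coordinates. Let $S$ be a meridional disk, or a vertical annulus whose inner boundary is parallel to the inner dividing set. Its slope lies in $(0,1)$. An outermost arc gives a pair of bypasses, and these give a torus $T$. By Lemma~\ref{arcs}(a) there are three possibilities.

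If $T$ is minimal of slope $0$, we are done.

If $T$ is minimal of slope $1/2$, use an annulus of slope $1/2$ in the layer just removed. As in Proposition~\ref{basic}, that layer contains some $B_z$.

Finally let $T$ have four curves of slope $0$. Two of them are invariant, and $c$ exchanges the other two. The two attachments can be undone by bypasses on the outer side of $T$, along disjoint arcs $a^*$ and $ca^*$. Attaching one of these gives a minimal torus of slope $0$. It lowers $\#\Gamma$, so its arc meets three distinct curves. If $a^*$ were centred on an invariant curve, it would be parallel to $ca^*$. Attaching both would then give slope $0$ rather than $w_0$. Hence $a^*$ and $ca^*$ are centred on the two non-invariant curves.

Now repeat the first step inside $T$. We obtain an inner bypass along a straight arc $a$ that meets three distinct curves. If $a$ were centred on a non-invariant curve, it would be isotopic, ignoring $c$, to $a^*$ or $ca^*$. But two bypasses on opposite sides of one arc form an overtwisted disk. So $a$ is centred on an invariant curve and is parallel to $ca$. This pair gives a minimal torus of slope $0$.

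(b) Attach a pair of bypasses from a meridional disk. This lowers $P$. The two arcs make four crossings of at least four annuli, so Lemma~\ref{arcs}(a) applies with $j=1$. Either the slope stays the same and $\#\Gamma$ drops, or we get a minimal torus of neighbouring slope. Repeat.
\end{proof}

\subsection{Decorated paths}
A \emph{decorated path} on $w_0,\dots,w_n$ consists of signs $s_1,\dots,s_n$ on the edges and decorations $d_0,\dots,d_n$ at the vertices. It determines a real structure on a layer, or on a solid torus, and this structure is tight by (H1). By Lemmas~\ref{triv} and \ref{strip} and Proposition~\ref{basic}, every real tight solid torus with minimal boundary arises in this way. So does every layer between minimal tori of slopes $w_0$ and $w_i$. Consider the following moves.

\begin{itemize}
\item[(M1)] If $s_i=s_{i+1}$, change $d_i$.
\item[(M2)] If the edges $i$ and $i+1$ lie in one block, $s_i=-s_{i+1}$ and $d_{i-1}=-d_{i+1}$, change $s_i$, $d_i$ and $s_{i+1}$ together.
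\item[(M3)] At an end of the path that is closed by a solid torus with $P=1$, change the decoration.
\end{itemize}

\begin{prop}\label{moves}
The moves do not change the equivariant isotopy class.
\end{prop}

\begin{proof}
Two slices of equal sign form a toric layer, which contains both $T^+_{w_i}$ and $T^-_{w_i}$. This gives (M1). The toric solid torus gives (M3). For a lens space with $n=0$, use the toric lens space instead.

For (M2) take $i=1$ and normal coordinates, so that $w_2$ has slope $1/2$. Let $z$ be a real point and $z'=z+(1/2,0)$. Attach the push-offs of both $a_z$ and $a_{z'}$. By Lemma~\ref{arcs}, either order of attachment splits the resulting layer into two real basic slices along $w_0,w_1,w_2$. The first slices, $B_z$ and $B_{z'}$, have opposite signs. By (H1) the two sign sequences are therefore $(s,-s)$ and $(-s,s)$.

Let $d_1$ and $d_1'$ be the two middle decorations. Since $\chi_{w_0}=\chi_{w_2}$ on the real points, \eqref{tau} gives
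$$2d_1\chi_{w_1}-(d_0+d_2)\chi_{w_0}=-2d_1'\chi_{w_1}+(d_0+d_2)\chi_{w_0}.$$
So $d_2=-d_0$ and $d_1'=-d_1$. As $z$ varies, $(s,d_1)$ takes all four values, and we obtain every instance of (M2).
\end{proof}

Consider consecutive edges of one block, running from the vertex $L$ to the vertex $R$. Let $n_\ep$ of them have sign $\ep$. Let $C$ be the set of even indices or the set of odd indices, with indicator function $\one_C$, and put
$$A^\ep(C)=\sum_{i:\,s_i=\ep}\bigl(d_i\one_C(i)-d_{i-1}\one_C(i-1)\bigr).$$
Each term is $\pm1$, and the sum over both signs telescopes. Hence
\begin{equation}\label{star}
|A^\ep|\leq n_\ep,\qquad A^\ep\equiv n_\ep\ (\mathrm{mod}\ 2),\qquad A^++A^-=d_R\one_C(R)-d_L\one_C(L).
\end{equation}

\begin{lemma}\label{block}
Fix $n_+,n_-,d_L,d_R$.

(a) The numbers $A^+(C)-A^-(C)$ for the two parities determine the decorated path from $L$ to $R$ up to (M1) and (M2) at its interior vertices.

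(b) Any numbers that satisfy \eqref{star} for both parities occur. If $L\in C$ and $|A^\ep(C)+d_L|<n_\ep$, they occur with first sign $\ep$. If $R\in C$ and $|A^\ep(C)-d_R|<n_\ep$, they occur with last sign $\ep$.
\end{lemma}

\begin{proof}
(a) Write $\hh_s$ for an edge of sign $s$ with $d_i=-d_{i-1}$, and $\vv_s$ for one with $d_i=d_{i-1}$. The moves become the relations
$$\hh_s\vv_{s'}=\vv_{s'}\hh_s,\qquad \hh_s^2=\vv_s^2.$$
The squares are therefore central. So every word is equivalent to a word in the $\hh$'s with alternating signs, followed by such a word in the $\vv$'s, followed by squares.

Consider the pair of numbers $A^+-A^-$, with the parity of $L$ listed first. The $j$th letter $\hh$ contributes $(-1)^jd_Ls\,(1,1)$ to it, where $s$ is the sign of that letter. The $j$th letter $\vv$ contributes $(-1)^jd_Ls\,(1,-1)$. So the pair determines the length and the first sign of each alternating word. Then $n_\pm$ determine the squares.

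(b) We use induction on the number of edges. With no edges, \eqref{star} forces $d_L=d_R$. Otherwise let $L\in C$, and let $C'$ be the other parity. Suppose $|A^\ep(C)+d_L|<n_\ep$. Give the first edge the sign $\ep$, and choose $d_{L+1}$ with $|A^\ep(C')-d_{L+1}|<n_\ep$. The numbers required of the remaining edges again satisfy \eqref{star}.

Such an $\ep$ exists. Otherwise $A^\ep(C)=d_Ln_\ep$ for both signs, while \eqref{star} gives $d_L(A^++A^-)\leq0$. The statement about the last sign is symmetric.
\end{proof}

\begin{lemma}\label{short}
Suppose that the path of a real layer is a single block or has three edges. Then any two decorated paths for this layer are related by (M1) and (M2).
\end{lemma}

\begin{proof}
The two paths have the same end decorations, the same $\tau$, and the same number of positive signs in each block. For a single block, \eqref{tau} shows that $\tau$ determines the numbers in Lemma~\ref{block}(a).

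Now take three edges that do not form a block. If the sign sequences agree, $\tau$ determines $d_1(s_1-s_2)$ and $d_2(s_2-s_3)$, so (M1) suffices. If not, then up to reversing the path they are $(s,-s,s')$ and $(-s,s,s')$, and the first two edges form a block. One of the two sequences has $s_2=s_3$, so (M1) makes the two values of $d_2$ agree. Apply the single block case to the first two edges.
\end{proof}

\subsection{Classification of $c_1$-real tight solid tori}\label{class}

\begin{theorem}\label{solid}
Fix a minimal boundary on $V$ with slope $w_0$ and decoration $d_0$. The $c_1$-real tight structures on $V$ correspond bijectively to the decorated paths on $w_0,\dots,w_n$ that begin with $d_0$, modulo (M1), (M2), and (M3) at $w_n$.
\end{theorem}

\begin{proof}
It remains to show that two decorated paths for the same $(V,\xi)$ are equivalent. We use induction on $n$. For $n\leq1$ this follows from (H1) and (M3).

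Next let $n=2$ and $P(V)=3$. The path is then a block, and $w_1\equiv\mu\pmod2$. By (M3) and (M2) we can arrange that the two paths have $d_2=-d_0$ and equal signs. A real arc of $V$ crosses the layer at points $z$ and $z+\mu/2$. The twisting along it determines $\tau(z)+\tau(z+\mu/2)$, and hence $d_1(s_1-s_2)$. So the paths differ at most by (M1).

From now on $n\geq2$ and $P(V)\geq4$, and we use normal coordinates. A \emph{first} torus is a minimal torus of slope $w_1$. For a first torus $W$, let $\Phi(W)$ be the class of the path formed by the slice $V\setminus W$ and a decorated path for $W$. This is well defined by induction. We must show that $\Phi$ is constant.

Put $\ell=4$ if $w_0,\dots,w_4$ lie in one block, and $\ell=3$ otherwise. A \emph{deep} torus is a minimal torus of slope $w_\ell$. By Lemma~\ref{strip}, every first torus contains a deep one, and every deep torus lies in a first one.

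Two first tori that contain the same deep torus $U$ have the same $\Phi$, by Lemma~\ref{short} applied to $V\setminus U$. (If $\ell>n$, truncate the paths at $w_n$. No block passes through $w_n$, so every move becomes a move or has no effect.) We denote the common value by $\Phi(U)$. It does not change under isotopy through convex tori. The theorem is the case $W=V$ of the following claim.

\smallskip
\noindent\emph{Claim. Let $W$ be $V$, or a torus of slope $0$ with any number of dividing curves. Then $\Phi$ is constant on the deep tori in $W$.}
\smallskip

We treat the tori of slope $0$ by induction on $\#\Gamma$, and then $V$. For minimal tori of slope $0$ the claim holds by definition. In the other cases $P(W)\geq4$, and $P(W)>P(U)$ for every deep $U$. Fix a straight Legendrian meridian on $\partial W$. Consider convex disks $D$ that it bounds, with $D\cap cD=\emptyset$. For an outermost arc $b$ of $D$, let $W_b$ be the torus obtained by attaching the corresponding pair of bypasses.

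\emph{Step 1: $\Phi$ is constant on the deep tori in $W_b$.} If $W_b$ has slope $0$, then $W=V$ or $W_b$ has fewer dividing curves than $W$, so induction applies. Otherwise its slope is beyond $0$, and $W_b$ lies in a first torus by Lemma~\ref{strip}(a). The next step shows that $W_b$ does contain a deep torus. We write $\Phi(b)$ for the constant value.

\emph{Step 2: $\Phi(b)=\Phi(b')$ for outermost arcs $b,b'$ of the same disk.} Attach both pairs of bypasses. If two attaching arcs share an endpoint, first separate them by sliding along $\Gamma$. We obtain a torus $W'\subset W_b\cap W_{b'}$, with $2m$ curves of some slope $w\in[0,\theta)$. It suffices to find a deep torus in $W'$. By (F) and Lemma~\ref{strip}(a), it is enough to find a minimal torus in $W'$ at most $\ell$ monotone Farey steps from $w_0$.

If $W=V$, Lemma~\ref{arcs}(a) gives $m|\det(w_0,w)|\leq4$. For $m=1$ this leaves
$$w\in\{0,\ 1/4,\ 1/3,\ 1/2,\ 2/3,\ 3/4\}.$$
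All but the last are at most three steps from $w_0$. If $w=3/4$, then $\theta>3/4$ and $w_1,\dots,w_4$ have slopes $0,1/2,2/3,3/4$. In that case $\ell=4$ and $W'$ is deep. For $m\geq2$ we have $w\in\{0,1/2\}$, and Lemma~\ref{strip}(b) costs at most one further step.

If $W\neq V$, the four arcs make eight crossings of at least four annuli. Hence $m|\det(w_1,w)|\leq2$. For $m=1$ the slope $w$ is at most two steps from $w_1$. For $m\geq2$ it is at most one step from $w_1$, and Lemma~\ref{strip}(b) costs at most one more. This proves Step 2, and we write $\Phi(D)$ for the common value.

\emph{Step 3: $\Phi(D)$ does not depend on $D$.} The disks embed in the quotient of the complement of the real arcs, which is irreducible. So any two of them are isotopic, relative to the boundary, through disks disjoint from their images. By isotopy discretization \cite[Section~3]{ho2}, they are related by isotopies through convex disks and by bypass attachments to the interior of the disk. The former do not change $\Phi(D)$.

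For the latter, we show that some outermost arc $b$ misses the attaching arc. The attaching arc meets at most two outermost arcs, because if it meets three distinct dividing arcs then the middle one is not outermost. If $D$ has only two outermost arcs, then all of its $P(W)\geq4$ dividing arcs are parallel, and the attaching arc cannot meet both of the extreme ones. So $b$ exists. The bypass given by $b$ is common to the disks before and after the attachment, so the two values of $\Phi$ agree.

\emph{Step 4.} Let $U\subset W$ be deep. Choose $D$ to meet $W\setminus U$ in a convex annulus with straight boundary. Since $P(W)>P(U)$, this annulus contains an outermost arc $b$ on the side of $\partial W$. Then $U\subset W_b$, and so $\Phi(U)=\Phi(D)$. By Step 3 the claim follows.
\end{proof}

\subsection{Stripping off for $c_2$, $c_3$ and $c_4$}\label{other}
Now let $c$ be the translation by $u/2$.

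\begin{prop}\label{double}
Let $Y$ be a real tight layer between minimal tori of slopes $w_0$ and $r$, where $r$ belongs to the greedy sequence of $w_0$.

(a) If $r=w_0$, then $Y$ becomes $I$-invariant after an isotopy that translates its inner boundary.

(b) If $r\neq w_0$, then $w_1\equiv u\pmod2$ and $w_2=2w_1-w_0$. Moreover $Y$ contains a collar that ends at a minimal torus of slope $w_2$ and is determined by the outer boundary.

(c) Conversely, if $w_1\equiv u\pmod 2$, there is a real tight layer from $w_0$ to $2w_1-w_0$. It consists of two basic slices of opposite signs.
\end{prop}

\begin{proof}
(a) Take an annulus $S$ as in (H2) with slope $\not\equiv u$. Translating the inner boundary makes the holonomy of $S$ and of $cS$ zero. The complement of $S\cup cS$ then consists of two solid tori with $P=1$, which $c$ exchanges. Each carries a unique tight structure.

(b) The map $c$ is isotopic to the identity and reverses the coorientation. So the relative Euler class of $Y$ equals its negative, and $Y$ is not a basic slice. In normal coordinates $r$ therefore lies in $(0,1)$.

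Since $r\not\equiv u$, there is an annulus of slope $r$ disjoint from its image. It has an outermost arc on the outer side. This gives bypasses along $a_z$ and $a_{z+u/2}$. As $u\not\equiv w_0$, we have $u\equiv(1,0)$ or $u\equiv(1,1)$. Lemma~\ref{arcs}(c) excludes the second case. In the first case it shows that the result is a minimal torus of slope $1/2$. The pair of arcs is unique up to equivariant isotopy, and hence so is the collar.

(c) Attach bypasses along $a_z$ and $a_{z+(1/2,0)}$, and use Lemma~\ref{arcs}(c), (H3) and (H1).
\end{proof}

\section{Real tight lens spaces of types $A$ and $B$}

In a tight $L(p,q)$, the slopes of convex Heegaard tori lie in the open cone spanned by $-u_0$ and $u_{k+1}$ \cite{gi,ho}. A \emph{tube} is the standard neighbourhood of an invariant Legendrian knot that is equivariantly isotopic to the core of $V_0$ or $V_1$. Such knots exist by Legendrian approximation.

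A tube for $V_0$ has slope $v_0-ju_0$ with $j\geq0$. The greedy sequence of its complement runs through one block of length $j$ to $v_0$, and continues with $v_1,\dots,v_n$. No block passes through $v_0$.

\subsection{Type $A$: reduction to decorated paths}

\begin{theorem}\label{paths}
The $A$-real tight structures on $L(p,q)$ correspond bijectively to the decorated paths on $v_0,\dots,v_n$ modulo (M1), (M2), and (M3) at both ends.
\end{theorem}

\begin{proof}
Each decorated path gives a real tight structure, and equivalent paths give isotopic structures by Proposition~\ref{moves}.

Conversely, fix $\xi$ and an invariant Legendrian core $K$ of $V_0$. To fix coordinates on the boundary of its tube, we orient $K$ and choose one of the four real half-arcs that issue from it. This marking is carried along all isotopies below. Take a decorated path for the complement of the tube and delete the part before $v_0$. By Lemma~\ref{triv}(a), the resulting path describes $\xi$.

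By Theorem~\ref{solid}, its class $\Phi(K)$ depends only on $K$: the move (M1) at $v_0$ becomes (M3), and the earlier moves have no effect. The class is invariant under equivariant Legendrian isotopy. If $K'$ is an invariant Legendrian core of the tube of $K$, then stripping off the layer between the two tubes shows that $\Phi(K')=\Phi(K)$.

Every decorated path for $\xi$ represents some $\Phi(K)$. So it remains to prove that $\Phi(K_0)=\Phi(K_1)$ for a smooth equivariant isotopy $K_t$ with Legendrian ends.

At a real point of $K_t$, the $(-1)$-eigenplane of $dc$ contains the tangent line of $K_t$ and one line of $\xi$. The angle between them describes a loop in $\R/\pi\Z$. We can change its degree arbitrarily by prolonging the isotopy inside the tube of $K_1$. Namely, near the real point spin the knot about the real part through a multiple of $\pi$, and then take a Legendrian approximation. This does not change $\Phi(K_1)$.

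We may therefore assume that the loops at both real points are null-homotopic. Then we can deform the isotopy so that every $K_t$ is Legendrian near its real points. After composing with an equivariant contact isotopy, $K_t$ is constant there.

Now $K_t/c$ is an isotopy of arcs relative to their Legendrian ends, away from the branch set. By the theorem of Fuchs and Tabachnikov \cite{ft}, arcs that are isotopic in this way become Legendrian isotopic after stabilizations. Its proof is local and needs no coorientation; see also \cite{dg}, and \cite{cl} for the equivariant version in $\R^3$. The stabilizations lift to symmetric pairs inside the tubes, so $\Phi(K_0)=\Phi(K_1)$.
\end{proof}

\subsection{Type $A$: the count}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $\xi$, that is, the number of positive signs in each block. For an inner string $C$ put
$$t_C=\frac12\sum_{i\in C}d_i(s_i-s_{i+1}).$$
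The moves (M1) and (M3) preserve $t_C$. The move (M2) at $i$ preserves the $i$th term. It changes the terms for $i-1$ and $i+1$, which belong to one string, by a total of $s_i(d_{i-1}+d_{i+1})=0$. So $t_C$ is an invariant by Theorem~\ref{paths}.

Each sign change at a vertex of $C$ contributes $\pm1$ to $t_C$, and the sign can be chosen freely. The parity of the number of these changes is that of the number of negative edges adjacent to $C$, which depends only on $\xi$. Hence $t_C$ takes exactly the values $-M_C,-M_C+2,\dots,M_C$.

Cut the path into \emph{segments}: the mixed blocks, and the single edges of the other blocks. In each segment the even vertices belong to one string and the odd vertices to another. The \emph{$C$-data} of a decorated path consist of the decorations at the ends of segments that lie in $C$, and the numbers $A^\pm(C)$ of the segments that meet $C$.

By Lemma~\ref{block}, the data of all the strings determine the path up to moves. By the same lemma, the data of different strings can be prescribed independently, subject only to \eqref{star}. For inner $C$, summing over the segments gives $\sum(A^++A^-)=0$ and $\sum(A^+-A^-)=2t_C$. So $t_C=\sum A^+(C)$ depends only on the $C$-data, and all combinations of values of the $t_C$ occur.

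It remains to connect two sets of $C$-data by moves that do not affect the other strings. If $C$ is inner, we assume that they have the same $t_C$.

Let $i_0<\dots<i_r$ be the ends of the segments that meet $C$. Call such a point \emph{free} if it lies in $C$, and \emph{pinned} otherwise. Only $i_0$ and $i_r$ can be pinned, and both are pinned exactly when $C$ is inner. Encode the data by integers $g^\pm(i_j)$ with
$$g^\ep(i_j)-g^\ep(i_{j-1})=\ep A^\ep(C),\qquad g^+(i_j)-g^-(i_j)=d_{i_j}\one_C(i_j).$$
Normalize them by $g^\pm=0$ at the first pinned point, or by $g^-(i_0)=0$ if there is none. The parities of these integers depend only on $\xi$. The inequalities in \eqref{star} become
\begin{equation}\label{lip}
|g^\ep(i_j)-g^\ep(i_{j-1})|\leq n_\ep .
\end{equation}
Our two sets of data, $g$ and $\tilde g$, agree at the pinned points.

At a free point $i$ the possible pairs $(g^+,g^-)$ form a chain under the coordinatewise order. The predecessor of a pair is obtained by lowering its larger coordinate, $g^\ep$ with $\ep=d_i$, by $2$. Suppose that \eqref{lip} still holds after this change. Then Lemma~\ref{block} lets us rearrange the adjacent segments so that the edges next to $i$ have sign $\ep$. The change is now the move (M1) or (M3) at $i$, and it affects only the $C$-data.

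Suppose $g\neq\tilde g$. Exchanging them if necessary, we have $g(i)>\tilde g(i)$ at some free point. Among such points choose $i$ with $\max(g^+(i),g^-(i))$ as large as possible, and put $\ep=d_i$. Then $\tilde g^\ep(i)\leq g^\ep(i)-2$. If $g(i)$ cannot be lowered, some adjacent point $i'$ has $g^\ep(i')=g^\ep(i)+n_\ep$. Therefore
$$\tilde g^\ep(i')\leq\tilde g^\ep(i)+n_\ep<g^\ep(i').$$
So $i'$ is free and $g(i')>\tilde g(i')$. The segment between two free points has even length, so it is mixed and $n_\ep\geq1$. This contradicts the choice of $i$.

Thus $g(i)$ can be lowered, which brings $g$ closer to $\tilde g$. After finitely many steps they agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) we have $n=0$. In (c) all signs are equal \cite{ho}, so every $M_C$ vanishes.

In (b) there is one block, with $n=p-2$ edges, of which $j$ are positive. If $j=0$ or $j=n$, there is one real form. Otherwise the strings are the even and the odd indices. For odd $n$ neither is inner, and the total is $n+1$. For even $n$ the odd indices form an inner string with $M_C=\min(j,n-j)$. The total is then
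$$\sum_{j=0}^n\bigl(\min(j,n-j)+1\bigr)=(n/2+1)^2.$$

In (d) there are $k$ blocks of one edge each. Every string is a single index, and a sign sequence with $j$ sign changes has $2^j$ real forms. The sum is $2\cdot3^{k-1}$, and an alternating sequence contributes $2^{k-1}$.
\end{proof}

\subsection{Type $B$}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\xi$ be $c$-real and tight. Remove tubes for $V_0$ and $V_1$, and apply Proposition~\ref{double}(b) repeatedly to the remaining layer. The path between the two tubes contains $v_0,\dots,v_n$. It splits into pairs of edges, each pair within one block, with middle vertex $\equiv u$ and ends $\not\equiv u$.

No block passes through $v_0$ or $v_n$. So each block of $v_0,\dots,v_n$ has even length, and all $a_j$ are even. It follows that $u_{j+1}\equiv u_{j-1}\pmod2$, and that the vertices $u_{j+1}-u_j$ at the ends of the blocks are all $\equiv u_0+u_1$. Hence $u\equiv u_i$ with $i\in\{0,1\}$. If $a_j>2$, the first middle vertex of the $j$th block is $2u_j-u_{j-1}$. Then $u\equiv u_{j-1}$, so $j\not\equiv i\pmod 2$. This proves that the condition is necessary.

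Conversely, suppose the condition holds. Then $v_0,v_n\not\equiv u$, so there are real tubes with these slopes. Indeed, the standard neighbourhood $\ker(dz-y\,dx)$, $x\in\R/\Z$, is real for both $(x,-y,-z)$ and $(x+\frac12,-y,-z)$. Join the two tubes by layers from Proposition~\ref{double}(c). The result is real, and it is tight by (H1).

For uniqueness, we first arrange that two given real tight structures have tubes of the same slopes. Consider a tube for $V_0$, of slope $v_0-ju_0$. If $u\equiv u_0$ and $j>0$, the next vertex $v_0-(j-1)u_0$ is not $\equiv u$, against Proposition~\ref{double}(b). So $j=0$ in this case.

If $u\not\equiv u_0$, then $c$ acts freely on the core, and the condition $v_0-ju_0\not\equiv u$ fixes the parity of $j$. A symmetric pair of stabilizations raises $j$ by $2$, so the slopes can be matched. The same argument applies to $V_1$.

By the neighbourhood theorem, we can now isotope the two structures to agree on both tubes. By Proposition~\ref{double}(b) we make them agree on successive collars of the first tube, until only a layer with equal boundary slopes remains. The translation in Proposition~\ref{double}(a) extends equivariantly over the second tube, so the two structures are equivariantly isotopic.
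\end{proof}

\end{document}
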